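\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Arithmetic representations of fundamental groups via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal, geometrically connected variety over a finitely generated field of characteristic zero, and let $\ell$ be a prime. Litt proved that for some $N=N(X,\ell)$, every arithmetic $\ell$-adic representation of the geometric fundamental group of $X$ which is trivial mod $\ell^N$ is unipotent, whatever its dimension. We give a short proof. It works with the trace of the representation on the ordinary completed group ring, and comes down to comparing two $\ell$-adic valuations. The one deep input, shared with the original proof, is Bogomolov's theorem, which we need only for abelian varieties.
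\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
The aim of this note is to give a short proof of the main theorem of \cite{Lit18}. That theorem says that the Galois action on a geometric fundamental group keeps its nontrivial semisimple arithmetic representations a definite $\ell$-adic distance from the trivial one. All fundamental groups below are \'etale, and we omit base points.

\begin{defn}
Let $X$ be a geometrically connected variety over a field $k$. A continuous representation
$$\rho:\pi_1(X_{\bar k})\to GL_n(\Z_\ell)$$
is \emph{arithmetic} if it is a subquotient of $\tilde\rho|_{\pi_1(X_{\bar k})}$ for some finite extension $k'/k$ and some continuous representation $\tilde\rho:\pi_1(X_{k'})\to GL_{n'}(\Z_\ell)$. It is \emph{unipotent} if all Jordan--H\"older factors of $\rho\otimes\Q_\ell$ are trivial.
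\end{defn}

\begin{theorem}[Litt]\label{main}
Let $X$ be a normal, geometrically connected variety over a finitely generated field $k$ of characteristic zero, and let $\ell$ be a prime. There is an integer $N=N(X,\ell)$ such that, for every $n$, every arithmetic representation
$$\rho:\pi_1(X_{\bar k})\to GL_n(\Z_\ell)$$
with $\rho\equiv 1\bmod \ell^N$ is unipotent.
\end{theorem}

The shorter argument costs nothing in the size of $N$: in Section \ref{bounds}, which is not needed for the theorem, we recover Litt's explicit constants.

\subsection{Outline of the proof}
Bertini's theorem reduces the problem to a curve. Let $\pi$ be its geometric fundamental group.

\emph{Step 1 (Section \ref{prelim}).} Bogomolov's theorem provides a Galois element acting on the Tate module of the Jacobian by a scalar $\alpha=1+\ell^c$. It induces an automorphism $\sigma$ of $\Z_\ell[[\pi]]$. A computation with the elements $g-1$, $g\in\pi$, shows that
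$$y_m=(\sigma-\alpha^m)\cdots(\sigma-\alpha^2)(\sigma-\alpha)(g-1)$$
has weight greater than $m$. Hence, if $\rho$ is trivial mod $\ell^N$, the entries of $\rho(y_m)$ have valuation at least $Nm/2$.

\emph{Step 2 (Section \ref{traces}).} If $\rho$ is arithmetic, its trace is fixed by a power of $\sigma$. So the trace is a combination of linear forms $t_\zeta$ with $t_\zeta\circ\sigma=\zeta t_\zeta$, where $\zeta$ is a root of unity. For these,
$$t_\zeta(y_m)=(\zeta-\alpha^m)\cdots(\zeta-\alpha^2)(\zeta-\alpha)\,t_\zeta(g-1).$$
The left side has valuation at least $Nm/2$, while the product of the $\zeta-\alpha^i$ has valuation at most $(c+1)m$.

\emph{Step 3 (Section \ref{applications}).} Take $N=2c+3$ and let $m\to\infty$. Every $t_\zeta(g-1)$ must vanish, so $\rho$ has constant trace and is unipotent.

\subsection{Comparison to existing results}
The closest earlier work is the original proof \cite{Lit18}, whose sections we cite in the numbering of the arXiv version of August 2017. From it we take the reduction to curves, the use of a Galois element acting by $\alpha^i$ in weight $i$ (for which Litt credits a suggestion of Sawin), and the observation that the valuation of $\prod_{i\le m}(\alpha^i-1)$ grows only linearly in $m$. Our operators $\prod_i(\sigma-\alpha^i)$ are a concrete counterpart of his bound on Ext groups \cite[\S 3.2]{Lit18}. Filtrations giving inertia weight two are older; see for instance \cite{Kan89}.

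Litt uses these ingredients to diagonalize the Galois element. He extends Bogomolov's result on homotheties to the mixed homology of an open variety (\S 2.2). He proves that the element acts semisimply on the Mal'cev algebra, using canonical paths to tangential base points (\S 2.3). He then introduces Banach algebras of convergent series and shows that the eigenvectors lie in them and span a dense subspace (\S 3). Finally he replaces $\rho$ by a representation of the arithmetic fundamental group satisfying the same congruence (\S 4.1). None of these four steps occurs here. We diagonalize $\sigma$ only on the span of the finitely many translates of $\tr\rho$, where it has finite order. This is the step that we believe to be new. It does not reprove Litt's structural results on group rings.

The later treatments known to us retain the construction of a dense family of convergent eigenvectors. Cadoret and Moonen \cite{CM18} follow the constants through Litt's proof to make $N$ independent of $\ell$. In \cite{Lit21}, Litt runs a variant of the argument on deformation rings, which also treats neighbourhoods of nontrivial representations. That paper views the traces of arithmetic representations as periodic points, and our Lemma \ref{periodic} appears there in \S 3.1. Kadets and Litt \cite{KL22} extend the theorem to curves in positive characteristic, by combining Litt's semisimplicity theorem with a noncommutative Siegel linearization theorem and bounds for $\ell$-adic linear forms in logarithms. We treat only characteristic zero.

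\section{Preliminaries on fundamental groups and their group rings}\label{prelim}

\subsection{Basic definitions}\label{setup}
Let $k$ be a finitely generated field of characteristic zero, $G_k$ its absolute Galois group, and $\chi:G_k\to\Z_\ell^\times$ the cyclotomic character. Let $v$ be the valuation on $\overline{\Q}_\ell$ with $v(\ell)=1$.

In Sections \ref{prelim} and \ref{traces}, $C$ is a smooth, geometrically connected curve over $k$, with smooth compactification $\overline C$, and $J$ is the Jacobian of $\overline C$. We assume that all points of $\overline C\setminus C$ are $k$-rational. Put $\pi=\pi_1(C_{\bar k})$, so that there is an exact sequence
$$1\to\pi\to\pi_1(C)\to G_k\to 1.$$
Each point of $\overline C\setminus C$ determines a conjugacy class of \emph{inertia groups} in $\pi$. We use two standard facts (see \cite{SGA1} and \cite[\S 9]{Mil86}).
\begin{enumerate}
\item[(a)] The largest abelian pro-$\ell$ quotient of $\pi$ in which all inertia groups have trivial image is the Tate module $T_\ell J$. Conjugation by $\pi_1(C)$ induces on it the usual action of $G_k$.
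\item[(b)] Each inertia group $I$ is a quotient of $\widehat{\Z}(1)$. Its decomposition group $D\subset\pi_1(C)$ surjects onto $G_k$, since the point is rational, and acts by conjugation on the maximal pro-$\ell$ quotient of $I$ through $\chi$.
\end{enumerate}

Let $\Z_\ell[[\pi]]=\varprojlim\Z_\ell[\pi/H]$, where $H$ runs over the open normal subgroups of $\pi$. Its additive group is pro-$\ell$. Continuous automorphisms of $\pi$, and continuous representations $\pi\to GL_n(\Z_\ell)$, extend uniquely to continuous $\Z_\ell$-algebra homomorphisms on $\Z_\ell[[\pi]]$, which we denote by the same letters.

\subsection{Homotheties}\label{homotheties}
We quote the following result from \cite[Corollaire 1]{Bog80}; see also \cite{Bog81}.

\begin{theorem}[Bogomolov]\label{bogomolov}
If $A$ is an abelian variety over a number field $F$, the image of $G_F$ in $GL(T_\ell A)$ contains all scalars in $\Z_\ell^\times$ sufficiently close to $1$.
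\end{theorem}

Say that $\tau\in G_k$ has \emph{type} $\alpha\in\Z_\ell^\times$ if $\tau$ acts on $T_\ell J$ as the scalar $\alpha$, and $\chi(\tau)=\alpha^2$.

\begin{lemma}\label{type}
For some integer $c\ge 2$, there is an element of $G_k$ of type $1+\ell^c$.
\end{lemma}

\begin{proof}
Let $E$ be any elliptic curve over $k$, and put $A=J\times E$. Spread $A$ out to an abelian scheme over a normal integral $\Q$-variety $S$ with function field $k$. Then $G_k$ acts on $T_\ell A$ through its quotient $\pi_1(S)$. So its image contains, up to conjugacy, the Galois image for the fibre at a closed point of $S$. That fibre is an abelian variety over a number field. By Theorem \ref{bogomolov}, for large $c$ some $\tau\in G_k$ acts on $T_\ell A$ as $\alpha=1+\ell^c$. The Weil pairing gives $\chi(\tau)=\det(\tau\mid T_\ell E)=\alpha^2$.
\end{proof}

Until the end of Section \ref{traces}, fix an element $\tau\in G_k$ of some type $\alpha$, and a lift $\tilde\tau\in\pi_1(C)$. Let $\sigma$ be the automorphism $g\mapsto\tilde\tau g\tilde\tau^{-1}$ of $\pi$.

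\subsection{The weight filtration}

\begin{defn}
Give $g\in\pi$ weight $2$ if it lies in an inertia group, and weight $1$ otherwise. A \emph{monomial} is an expression $(g_1-1)\cdots(g_r-1)$ with $g_i\in\pi$, and its weight is the sum of the weights of the $g_i$. For $m\ge1$, let $W_m\subset\Z_\ell[[\pi]]$ be the closed $\Z_\ell$-span of the monomials of weight at least $m$.
\end{defn}

By construction, $W_{m+1}\subset W_m$ and $W_iW_j\subset W_{i+j}$.

\begin{prop}\label{weights}
For all $m\ge 1$ we have $(\sigma-\alpha^m)W_m\subset W_{m+1}$. In particular, $\sigma W_m\subset W_m$.
\end{prop}

\begin{proof}
The identity
$$gg'-1=(g-1)+(g'-1)+(g-1)(g'-1)$$
shows that $g\mapsto g-1$ is a continuous homomorphism from $\pi$ to the abelian pro-$\ell$ group $W_1/W_2$. It kills the inertia groups, so by (a) it factors through $T_\ell J$. Therefore
$$\sigma(g-1)\equiv\alpha(g-1)\bmod W_2\qquad(g\in\pi).$$

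For an inertia group $I$, the same identity shows that $g\mapsto g-1$ is a continuous homomorphism $I\to W_2/W_3$. By (b) we may write $\tilde\tau=h\delta$ with $h\in\pi$ and $\delta\in D$, and then $\delta g\delta^{-1}-1\equiv\chi(\tau)(g-1)\bmod W_3$ for $g\in I$. Conjugation by $h$ is trivial on $W_2/W_3$, because $h^{\pm1}\in1+W_1$. Therefore
$$\sigma(g-1)\equiv\alpha^2(g-1)\bmod W_3\qquad(g\in I).$$

Multiplying these congruences gives $\sigma y\equiv\alpha^wy\bmod W_{w+1}$ for every monomial $y$ of weight $w$. Thus $(\sigma-\alpha^m)y\in W_{m+1}$, both when $w=m$ and when $w>m$. The result follows by linearity and continuity.
\end{proof}

\section{Periodic traces and $\ell$-adic estimates}\label{traces}

\subsection{Traces of arithmetic representations}
Arithmeticity enters only through the following lemma.

\begin{lemma}\label{periodic}
If $\rho:\pi\to GL_n(\Z_\ell)$ is arithmetic, then $(\tr\rho)\circ\sigma^d=\tr\rho$ for some $d\ge1$.
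\end{lemma}

\begin{proof}
Let $\rho$ be a subquotient of $\tilde\rho|_\pi$, where $\tilde\rho$ is a representation of $\pi_1(C_{k'})$. This subgroup has finite index in $\pi_1(C)$, so it contains $\tilde\tau^e$ for some $e\ge 1$. The matrix $\tilde\rho(\tilde\tau^e)$ conjugates $\tilde\rho|_\pi$ to $\tilde\rho|_\pi\circ\sigma^e$. Hence $\sigma^e$ permutes the finitely many isomorphism classes of Jordan--H\"older factors of $\tilde\rho|_\pi\otimes\Q_\ell$, and a power of $\sigma^e$ fixes all of them. The function $\tr\rho$ is a sum of characters of such factors.
\end{proof}

\begin{prop}\label{lower}
Let $\rho:\pi\to GL_n(\Z_\ell)$ be arithmetic, trivial mod $\ell^N$, and not unipotent. Then there are a root of unity $\zeta\in\overline{\Q}_\ell$ and a real number $B$ such that
$$\sum_{i=1}^m v(\zeta-\alpha^i)\ \ge\ \frac{Nm}{2}-B\qquad\text{for all } m\ge1.$$
\end{prop}

\begin{proof}
Consider the linear form $t=\tr\circ\rho:\Z_\ell[[\pi]]\to\Z_\ell$. A monomial of weight at least $m$ has at least $m/2$ factors, and $\rho$ sends each factor to a matrix divisible by $\ell^N$. So $v(t(y))\ge Nm/2$ for all $y\in W_m$.

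By Lemma \ref{periodic}, $t\circ\sigma^d=t$ for some $d\geq 1$. For each $\zeta\in\overline{\Q}_\ell$ with $\zeta^d=1$, put
$$t_\zeta=\sum_{j=0}^{d-1}\zeta^{-j}\,t\circ\sigma^j.$$
Then $t_\zeta\circ\sigma=\zeta t_\zeta$ and $\sum_\zeta t_\zeta=d\cdot t$. Since $\sigma W_m\subset W_m$, we still have $v(t_\zeta(y))\ge Nm/2$ for $y\in W_m$.

In characteristic zero, the character of a representation determines its Jordan--H\"older factors. As $\rho$ is not unipotent, there is thus $g\in\pi$ with $t(g-1)\ne0$, and then there is $\zeta$ with $t_\zeta(g-1)\ne0$. Put $B=v(t_\zeta(g-1))$. Starting from $g-1\in W_1$ and applying Proposition \ref{weights} repeatedly, we find
$$y_m:=(\sigma-\alpha^m)\cdots(\sigma-\alpha^2)(\sigma-\alpha)(g-1)\in W_{m+1}.$$
On the other hand, $t_\zeta(y_m)=t_\zeta(g-1)\prod_{i=1}^m(\zeta-\alpha^i)$. Hence
\[
\frac{Nm}2\ \le\ v(t_\zeta(y_m))\ =\ B+\sum_{i=1}^m v(\zeta-\alpha^i).\qedhere
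\]
\end{proof}

\subsection{An upper bound}
The next estimate is uniform in $\zeta$. This is why the period $d$, over which we have no control, does not affect $N$.

\begin{lemma}\label{upper}
If $\alpha=1+\ell^c$ with $c\ge2$, then for every root of unity $\zeta\in\overline{\Q}_\ell$ and every $m\geq 1$,
$$\sum_{i=1}^m v(\zeta-\alpha^i)\le(c+1)m.$$
\end{lemma}

\begin{proof}
We have $v(1-\alpha^i)=c+v(i)$; this holds also for $\ell=2$, as $c\ge 2$. If $\zeta\ne1$, then $v(\zeta-1)\le1<c$, so $v(\zeta-\alpha^i)=v(\zeta-1)<c$. In either case the sum is at most $cm+v(m!)\le(c+1)m$.
\end{proof}

\section{Applications to arithmetic representations}\label{applications}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
First let $X=C$ be a curve as in Section \ref{setup}. By Lemma \ref{type}, choose $\tau$ of type $\alpha=1+\ell^c$ with $c\ge2$, and set
$$N=2c+3.$$
If some arithmetic $\rho$ were trivial mod $\ell^N$ but not unipotent, Proposition \ref{lower} and Lemma \ref{upper} would give $(c+\frac32)m-B\le(c+1)m$ for all $m$, which is absurd.

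Now let $X$ be arbitrary. We may assume $\dim X\ge1$, as otherwise $\pi_1(X_{\bar k})$ is trivial. Choose a smooth affine dense open $U\subset X_{\bar k}$. Since $X_{\bar k}$ is normal and connected, $U$ is irreducible and $\pi_1(U)\to\pi_1(X_{\bar k})$ is surjective \cite[V, 8.2]{SGA1}. The group $H^1(U,\Z/\ell)$ is finite, so the common kernel of all continuous homomorphisms $\pi_1(U)\to\Z/\ell$ defines a connected finite \'etale cover $U'\to U$.

Recall Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}: under a finite morphism from a smooth irreducible $\bar k$-variety of dimension at least $2$ to an affine space, the preimage of a general hyperplane is a smooth irreducible divisor. Embed $U$ as a closed subvariety of an affine space, and apply this to $U$ and $U'$ simultaneously, $\dim X-1$ times. We obtain a smooth connected curve in $U$ whose preimage in $U'$ is connected. Replacing $k$ by a finite extension does not change which representations are arithmetic. So we may assume that this curve comes from a $k$-morphism $C\to X$, with $C$ as in Section \ref{setup}. Let $N$ be the integer found above for $C$; it depends only on $X$ and $\ell$.

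Let $\rho$ be an arithmetic representation of $\pi_1(X_{\bar k})$ which is trivial mod $\ell^N$. Its pullback to $\pi=\pi_1(C_{\bar k})$ is arithmetic, hence unipotent. It remains to see that $\rho(\pi)$ is the whole image $G$ of $\rho$. As $\rho$ is trivial mod $\ell$, the group $G$ is pro-$\ell$, so each proper closed subgroup lies in an open normal subgroup of index $\ell$. If $\rho(\pi)\neq G$, we would thus get a surjection $\pi_1(U)\to\Z/\ell$ vanishing on $\pi$. This is impossible, because $U'$ remains connected over $C_{\bar k}$.
\end{proof}

\subsection{Explicit bounds}\label{bounds}
A more careful form of Lemma \ref{upper} gives the constants of \cite[\S\S 3.2, 4.2]{Lit18}. Let $\alpha\in\Z_\ell^\times$ have infinite order. For odd $\ell$, let $s$ be the order of $\alpha$ mod $\ell$ and put $\epsilon=0$. For $\ell=2$, let $s$ be its order mod $4$ and put $\epsilon=1$. Define
$$\kappa(\alpha)=\frac1s\Bigl(v(\alpha^s-1)+\frac1{\ell-1}+\epsilon\Bigr).$$

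\begin{theorem}\label{explicit}
Let $C$ be as in Section \ref{setup}, and suppose that $G_k$ contains an element of type $\alpha$, where $\alpha$ has infinite order. Then Theorem \ref{main} holds for $C$ with any integer $N>2\kappa(\alpha)$.
\end{theorem}

\begin{proof}
The valuation $v(\alpha^i-1)$ equals $v(\alpha^s-1)+v(i/s)$ if $s\mid i$, and $\epsilon$ otherwise. Using $v(r!)\le r/(\ell-1)$, we get Litt's estimate
$$\sum_{i=1}^m v(\alpha^i-1)\le\kappa(\alpha)m+1.$$
Now let $\zeta^d=1$, and choose $j\in\{1,\dots,m\}$ with $v(\zeta-\alpha^j)$ maximal. For $i\ne j$, the ultrametric inequality gives
$$v(\zeta-\alpha^i)\le v(\alpha^j-\alpha^i)=v(\alpha^{|i-j|}-1).$$
The remaining term satisfies $v(\zeta-\alpha^j)\le v(1-\alpha^{dj})=O(\log m)$ as $m\to\infty$. Summing separately over $i<j$ and $i>j$, we obtain
$$\sum_{i=1}^m v(\zeta-\alpha^i)\le\kappa(\alpha)m+O(\log m).$$
For $N>2\kappa(\alpha)$, this is incompatible with the conclusion of Proposition \ref{lower}.
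\end{proof}

\begin{remark}
Suppose $\overline C=\mathbb{P}^1$, and take any $\tau\in G_k$ for which $q=\chi(\tau)$ has infinite order. Here $\pi$ is topologically generated by inertia groups, so $\sigma$ acts as $q$ on its maximal abelian pro-$\ell$ quotient. We may then give every $g\in\pi$ weight $1$. The proofs of Propositions \ref{weights} and \ref{lower} go through with $q$ in place of $\alpha$ and $Nm$ in place of $Nm/2$. Thus any integer $N>\kappa(q)$ works, which is Litt's bound for the punctured line. This case does not use Bogomolov's theorem.
\end{remark}

\end{document}
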